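# Efficient Inference and Optimal Tests of Pricing Errors in High-dimensional Conditional Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper develops inference for conditional latent factor models with many characteristics. With $N$ assets, $T$ periods and $d$ coefficients per factor, our only condition on the dimensions is that $d+T$ be smaller than $NT$ by a power of $\log NT$. Up to logarithms, this is the condition for consistent estimation, and it permits many more characteristics than assets. The method starts from a nuclear norm estimator and removes its bias to all orders by a recursion over sample splits. It yields confidence intervals for pricing errors, risk exposures and factors, and tests of few or many linear restrictions. These are robust to heteroskedasticity, clustering and predetermined characteristics. Under Gaussian errors, the intervals for pricing errors are efficient, and the test of zero pricing errors attains the exact asymptotic minimax power.

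## 1. Introduction

Do firm characteristics predict returns because they measure exposure to risk, or because they reveal mispricing (Daniel and Titman, 1997)? Chen (2022) approaches this question through the conditional latent factor model

$$y_{it}=x_{it}'a_i+x_{it}'B_if_t+\varepsilon_{it},\qquad i\le N,\ t\le T.\tag{1.1}$$

The excess return $y_{it}$ depends on $p$ characteristics $x_{it}$ and $K$ unobserved factors $f_t$. The pricing error is $x_{it}'a_i$ and the risk exposure is $B_i'x_{it}$. That paper obtains convergence rates for a nuclear norm estimator under several homogeneity restrictions on $(a_i,B_i)$. Rates cannot tell us whether pricing errors are zero or exposures are correctly specified. Its conclusion therefore poses the problem of a general method of inference for large $p$ and nonzero $a_i$.

The obstacle is bias. Let $d$ be the number of coefficients per factor, so that $d=p$ when all assets share their coefficients and $d=Np$ when none do. Errors in the exposures multiply errors in the factors. The product can be of order $(d+T)/(NT)$, while a standard error can be as small as $(NT)^{-1/2}$. Simply bounding the product requires $d+T=o(\sqrt{NT})$, which is impossible when $d=Np$.

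We give a method that is valid, under regularity conditions, whenever

$$(d+T)\log^{c}(NT)=o(NT)\tag{1.2}$$

for an absolute constant $c$. Consistent estimation already needs $d+T=o(NT)$. Indeed, even with known exposures and factors, the pricing errors are $d-K$ regression coefficients estimated from $NT$ observations, and each $f_t$ enters only $N$ observations. Up to logarithms, (1.2) allows $p$ to be as large as $NT$ with homogeneous coefficients and as large as $T$ with heterogeneous coefficients.

We make three contributions. First, we obtain confidence intervals for linear functionals of the pricing errors, exposures and factors. Their variance is that of least squares in the model linearized at the truth. Second, we test zero pricing errors, and restrictions on exposures such as linearity or homogeneity, when the number of restrictions diverges. We derive the exact minimax power for testing zero pricing errors and show that our test attains it. The boundary for squared pricing errors is $\sqrt d/(NT)$, smaller than their squared estimation error by a factor $\sqrt d$. Third, we introduce the recursion behind these results, which corrects bias to logarithmic order in polynomial time.

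The closest work concerns the homogeneous model. Kelly, Pruitt and Su (2019) and Zhang (2024) use bootstrap tests. Chen, Roussanov and Wang (2021) justify a bootstrap for regressed-PCA, whose theory requires $p=o(N^{1/3})$, as noted by Chen (2022). Choi and Yuan (2025) correct its leading bias when error variances are common across assets. They also study pricing errors outside the span of the characteristics. Both theories start from period-by-period regressions, which need $p\le N$.

Debiasing for $p=1$ is studied by Chen, Fan, Ma and Yan (2019), Xia and Yuan (2021), and Chernozhukov, Hansen, Liao and Zhu (2023). Chernozhukov et al. (2018) treat low-rank slopes on a fixed number of regressors. Tests of pricing errors with constant loadings include Pesaran and Yamagata (2024) and Liu, Yan and Wang (2026). We know of no earlier inference theory for (1.1) in the range (1.2), and no earlier exact minimax result for its pricing errors.

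Our method builds on higher-order bias correction (Robins et al., 2017; Koltchinskii and Li, 2023; Bonhomme, Jochmans and Weidner, 2024; Chang and Kuchibhotla, 2026). Bonhomme, Jochmans, Newey and Weidner (2026) index higher-order orthogonal moments by rooted trees. Tree expansions of quadratic equations are also familiar in probability (Le Jan and Sznitman, 1997). What we add is an ordering of the sample splits under which the error obeys a linear recursion. This controls every direction of a high-dimensional parameter, although observations are not identically distributed. We borrow standard errors from independent replicates from Ibragimov and Müller (2010), and cross-product statistics from Chen and Qin (2010).

Section 2 lists the nested models. Section 3 describes the procedure, Section 4 gives the theory, and Section 5 applies it to each model. Section 6 concludes. Proofs are in the appendices.

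## 2. Nested Models

We work with the model

$$y_{it}=z_{it}'(a+Bf_t)+\varepsilon_{it},\tag{2.1}$$

where $z_{it}\in\mathbf R^d$ is observed and $B$ is $d\times K$. We use the normalization of Chen (2022), which here reads $B'B=I_K$ and $B'a=0$. Let $\mathbf e_i$ denote the $i$th unit vector.

**Example 2.1 (Homogeneous models).** If $(a_i,B_i)=(a,B)$ for all $i$, take $z_{it}=x_{it}$ and $d=p$. This is the model of Kelly, Pruitt and Su (2019).

**Example 2.2 (Unconstrained models).** Take $z_{it}=\sqrt N\mathbf e_i\otimes x_{it}$, and let $(a,B)$ stack the blocks $(a_i,B_i)/\sqrt N$. Then $d=Np$. The classical factor model has $x_{it}=1$.

**Example 2.3 (Semiparametric models).** Let $x_{it}=(1,\tilde x_{it}')'$, and let only the coefficients on the constant vary over $i$. Take $z_{it}=(\sqrt N\mathbf e_i',\tilde x_{it}')'$, so that $d=N+p-1$. This extends Fan, Liao and Wang (2016) to time-varying characteristics.

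A missing cell is recorded as $z_{it}=0$ and $y_{it}=0$.

## 3. Inference Strategy

We first fix notation. Put $n=NT$, $L=\lceil\log n\rceil$, $M_T=I_T-1_T1_T'/T$, $F=(f_1,\dots,f_T)'$, $g_t=(1,f_t')'$ and $\Theta=(a,B)$. Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. Superscripts $*$ and $+$ denote adjoints and pseudo-inverses.

The parameter $\theta=(a,B,f_1,\dots,f_T)$ and its perturbations $h=(h_a,h_B,h_1,\dots,h_T)$ belong to a space $\mathbb H$. With $h_\Theta=(h_a,h_B)$, we use two norms:

$$\|h\|^2=\|h_\Theta\|_F^2+\frac1T\sum_t\|h_t\|^2,\qquad |h|=\|h_\Theta\|_F+\max_t\|h_t\|.$$

The first defines inner products, adjoints and operator norms. The array $\mu(\theta)=(z_{it}'\Theta g_t)$ satisfies

$$\mu(\theta+h)=\mu(\theta)+J_\theta h+\mathcal B(h,h),\tag{3.1}$$

where $(J_\theta h)_{it}=z_{it}'(h_\Theta g_t+Bh_t)$ and $\mathcal B(h,k)_{it}=z_{it}'h_Bk_t$. Let $\mathcal P_\theta$ be the orthogonal projection onto

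$$\mathcal T_\theta=\{h:\ B'h_B=0,\ B'h_a+h_B'a=0\}.$$

### 3.1 Folds and pilot estimator

The cells $(i,t)$ are grouped into known clusters, which may be single cells. We assign each cluster independently at random to one fold. There are three preliminary folds $\mathcal I_1,\mathcal I_2,\mathcal I_3$ and $L$ *replicates*. Each replicate has one main fold and $L-1$ pairs of auxiliary folds. Each main fold has probability $\pi=(1-1/L)/L$, and the other folds share the remaining probability $1/L$ equally. For a fold $\mathcal I$ with probability $\pi_{\mathcal I}$, define

$$\langle w,\tilde w\rangle_{\mathcal I}=\frac1{n\pi_{\mathcal I}}\sum_{(i,t)\in\mathcal I}w_{it}\tilde w_{it},\qquad \hat\Sigma_{\mathcal I,t}=\frac1{N\pi_{\mathcal I}}\sum_{i:(i,t)\in\mathcal I}z_{it}z_{it}'.$$

The pilot uses a bound $\kappa$ and matrices $U_{it}$ that appear in Section 4. Explicit choices are given in Section 5. Let $\hat\Pi$ minimize $\sum_{\mathcal I_1}(y_{it}-z_{it}'\gamma_t)^2$ over the convex set

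$$\mathcal S=\Big\{\Gamma=(\gamma_1,\dots,\gamma_T):\ \|\Gamma\|_*\le2\kappa^2\sqrt T,\ \max_{i,t}\|U_{it}\gamma_t\|\le2\kappa^2\Big\}.$$

Let $\hat K$ count the singular values of $\hat\Pi M_T$ above $\sqrt T/(2\kappa)$, and let $B^0$ hold the corresponding left singular vectors. Put $a^0=(I-B^0B^{0\prime})\hat\Pi1_T/T$. Obtain $f_t^0$ by regressing $y_{it}-z_{it}'a^0$ on $B^{0\prime}z_{it}$ over the cells of $\mathcal I_2$ in period $t$. This defines $\theta^0$, and a superscript $0$ marks objects evaluated there.

Exposures and factors are identified only up to a rotation. Our target is

$$\theta^\dagger=(a,\ BH,\ H^{-1}f_1,\dots,H^{-1}f_T),\qquad H=(B^{0\prime}B)^{-1}.$$

The pricing error $a$ is not affected by $H$.

### 3.2 Debiasing

Let $\delta=\theta^\dagger-\theta^0$. For $b\in\mathbf R^K$, let $\Upsilon b=(B^0b,0,-b,\dots,-b)$, so that $J^0\Upsilon=0$. Define

$$\bar{\mathcal P}h=\mathcal P^0\{h-\Upsilon(B^{0\prime}h_a+h_B'a^0)\}.$$

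Since $B^{0\prime}\delta_B=0$ and $(BH)'a=0$, we have $\bar{\mathcal P}\delta=\delta+\Upsilon\delta_B'\delta_a$. For any linear map $S$ from arrays to $\mathbb H$, put

$$s=S\{y-\mu(\theta^0)\},\qquad A=(I-SJ^0)\bar{\mathcal P},\qquad Q(h,k)=-S\mathcal B(h,k)-\Upsilon h_B'k_a.\tag{3.2}$$

These objects are observable, and (3.1) gives the exact identity

$$s+A\delta+Q(\delta,\delta)=\delta+S\varepsilon.\tag{3.3}$$

Each replicate builds $L$ such maps, called *stages*. Define $J_{\mathcal I}^*$ by $\langle J_{\mathcal I}^*w,h\rangle=\langle w,J^0h\rangle_{\mathcal I}$, and put

$$\hat{\mathcal H}_{\mathcal I}=J_{\mathcal I}^*J^0,\qquad \hat{\mathcal V}=(\mathcal P^0\hat{\mathcal H}_{\mathcal I_3}\mathcal P^0)^+,\qquad \Psi_t=B^{0\prime}\hat\Sigma_{\mathcal I_3,t}B^0.$$

Stage 1 uses $S_1=\hat{\mathcal V}J_{\mathcal I}^*$, where $\mathcal I$ is the main fold. Each stage $u\ge2$ has its own auxiliary pair $(\mathcal I,\mathcal I')$. It updates the coefficients on the first fold and the factors on the second:

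$$(S_uw)_\Theta=D:=(\hat{\mathcal V}J_{\mathcal I}^*w)_\Theta,\qquad (S_uw)_t=\Psi_t^{-1}\{(J_{\mathcal I'}^*w)_t-B^{0\prime}\hat\Sigma_{\mathcal I',t}Dg_t^0\}.\tag{3.4}$$

With $(s_u,A_u,Q_u)$ given by (3.2), compute for $1\le u\le v\le L$

$$\Delta_{u,u}=s_u,\qquad \Delta_{u,v}=A_u\Delta_{u+1,v}+\sum_{j=u+1}^{v-1}Q_u(\Delta_{u+1,j},\Delta_{j+1,v})\quad(u<v).\tag{3.5}$$

The replicate's estimate is $\theta^0+\hat\delta$, where $\hat\delta=\sum_{v=1}^L\Delta_{1,v}$. Denote the $L$ estimates by $\hat\theta_1,\dots,\hat\theta_L$ and their average by $\hat\theta$.

**Remark 3.1.** The recursion substitutes (3.3) into itself, always replacing the leftmost unknown $\delta$ by means of the next unused stage. No product contains the same stage twice. The expansion has exponentially many products, but they share $L$ stages and are summed with $O(L^3)$ evaluations of $A_u$ and $Q_u$.

### 3.3 Test statistics

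Let $C:\mathbb H\to\mathbf R^q$ be linear. For fixed $q$, let $\hat\Omega_C$ be the sample covariance matrix of $C\hat\theta_1,\dots,C\hat\theta_L$. For large $q$, we test $C\theta^\dagger=0$ with

$$Z=\frac{\sum_{\ell<\ell'}Y_\ell'Y_{\ell'}}{\{\sum_{\ell<\ell'}(Y_\ell'Y_{\ell'})^2\}^{1/2}},\qquad Y_\ell=(C\hat{\mathcal V}C^*)^{-1/2}C\hat\theta_\ell,$$

and reject when $Z>c_\alpha:=\Phi^{-1}(1-\alpha)$. To test $a=0$, take $Ch=B_\perp^{0\prime}h_a$, where $B^0_\perp$ is an orthonormal basis of the orthogonal complement of $B^0$. Then $q=d-K$.

## 4. Asymptotic Analysis

We condition on the factors and on any other common shocks. Everything may depend on $n$, including the known bound $\kappa\ge4$. We write $\|X\|_{\psi_j}=\inf\{x>0:Ee^{|X/x|^j}\le2\}$.

**Assumption 4.1.** (i) Each cluster has at most $\kappa$ cells, and the data $(z_{it},\varepsilon_{it})$ are independent across clusters. (ii) $E[z_{it}\varepsilon_{it}]=0$ and $\|\varepsilon_{it}\|_{\psi_2}\le\kappa$. (iii) For all $\gamma_1,\dots,\gamma_T\in\mathbf R^d$,

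$$\operatorname{Var}\Big(\sum_{i,t}z_{it}'\gamma_t\,\varepsilon_{it}\Big)\ge\kappa^{-1}\sum_{i,t}E(z_{it}'\gamma_t)^2.$$

Exogeneity is only contemporaneous, so characteristics may depend on past returns. Part (iii) holds, for example, for martingale difference errors with conditional variances at least $1/\kappa$.

**Assumption 4.2.** There are known matrices $U_{it}$ such that: (i) $\|z_{it}'v\|_{\psi_2}\le\|U_{it}v\|$ for all $v$; (ii) $\|U_{it}\|_F^2\le\kappa d$ and $N^{-1}\sum_iU_{it}'U_{it}\preceq\kappa I$; (iii) $\Sigma_t:=N^{-1}\sum_iE[z_{it}z_{it}']\succeq I/\kappa$.

The matrices $\Sigma_t$ are unknown and may vary over time. Part (iii) concerns population moments, so it is compatible with $d>N$. We do not assume restricted strong convexity.

**Assumption 4.3.** $\theta\in\mathcal A(\kappa)$, which means that $1\le K\le\kappa$, $K<d$, $B'B=I$, $B'a=0$, $\lambda_{\min}(F'M_TF/T)\ge\kappa^{-2}$, and $\|a\|$, $\|f_t\|$ and $\|U_{it}\Theta\|_F$ are all at most $\kappa$.

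**Assumption 4.4.** With $r_n=\sqrt{(d+T)/n}$, we have $(\kappa L)^{c_0}r_n^2\to0$, where $c_0$ is a sufficiently large absolute constant.

Let $\mathcal F_0$ be generated by the fold assignment and the data in the preliminary folds. Among the orthogonal rotations of $(B,F)$, choose one that makes $B^{0\prime}B$ symmetric and positive semidefinite. This changes neither the assumptions nor $\theta^\dagger$. Drop the subscript $\theta$ at the true parameter, and define $\nabla_{it}$ by $(Jh)_{it}=\langle\nabla_{it},h\rangle$. Put

$$\mathcal H=\frac1n\sum_{i,t}E[\nabla_{it}\otimes\nabla_{it}],\quad \mathcal K=\frac1n\operatorname{Var}\Big(\sum_{i,t}\nabla_{it}\varepsilon_{it}\Big),\quad \mathcal V=(\mathcal P\mathcal H\mathcal P)^+,\quad \Omega=\mathcal V\mathcal K\mathcal V.$$

Thus $\Omega/n$ is the sandwich variance of least squares in the model linearized at $\theta$.

**Theorem 4.1.** *Suppose Assumptions 4.1–4.4 hold, and let $\mathcal I^{(\ell)}$ be the $\ell$th main fold. There is an event $\mathcal E\in\mathcal F_0$ with probability tending to one on which $\hat K=K$ and, for every $\ell$,*

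$$\hat\theta_\ell-\theta^\dagger=\frac1{n\pi}\sum_{(i,t)\in\mathcal I^{(\ell)}}\mathcal V\nabla_{it}\varepsilon_{it}+\rho_\ell,\qquad \sup_{\|c\|=1}nE[\langle c,\rho_\ell\rangle^2\mid\mathcal F_0]\le(\kappa L)^{c_1}r_n\to0.$$

*Here $c_1$ is an absolute constant. The replicates are independent given $\mathcal F_0$.*

The remainder is negligible in every direction, even when the pilot converges only at a logarithmic rate.

Call an $\mathcal F_0$-measurable $C$ *regular* if $\|\mathcal PC^*v\|\ge\kappa^{-2}\|C^*v\|>0$ for all $v\ne0$. This excludes functionals fixed by the normalization. Functionals of the factors, such as $f_t$ or the risk premia $T^{-1}\sum_tf_t$, are regular. For $C_0$ of full row rank, $h\mapsto C_0h_a$ and $h\mapsto\operatorname{vec}(C_0h_B)$ are regular if

$$\|(I-BB')C_0'v\|\ge2\kappa^{-1}\|C_0'v\|\quad\text{for all }v.\tag{4.1}$$

This follows because $\mathcal T$ contains $(v,0,0)$ when $B'v=0$, and $(-BD'a,D,0)$ when $B'D=0$. In particular, (4.1) holds under any null hypothesis $C_0B=0$.

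**Theorem 4.2.** *Suppose Assumptions 4.1–4.4 hold, $C$ is regular and $q$ is fixed. Then*

$$\sqrt n\,(C\Omega C^*)^{-1/2}C(\hat\theta-\theta^\dagger)\xrightarrow{d}N(0,I_q),\qquad L\,\big\|\hat\Omega_C^{-1/2}C(\hat\theta-\theta^\dagger)\big\|^2\xrightarrow{d}\chi^2_q.$$

For many restrictions, define

$$\Xi=(C\mathcal VC^*)^{-1/2}C\Omega C^*(C\mathcal VC^*)^{-1/2},\qquad \nu_C=n\|(C\mathcal VC^*)^{-1/2}C\theta^\dagger\|^2.$$

We measure pricing errors by the part that cannot be absorbed by first-order changes in exposures and factors:

$$\nu(\theta)=\min_{D,\,b_1,\dots,b_T}\ \sum_{i,t}E\{z_{it}'(a+Df_t+Bb_t)\}^2.\tag{4.2}$$

This is within a factor polynomial in $\kappa$ of $n\|a\|^2$.

**Theorem 4.3.** *Suppose Assumptions 4.1–4.4 hold. (i) If $C$ is regular and $\|\Xi\|/\|\Xi\|_F\to0$, then*

$$P(Z>c_\alpha\mid\mathcal F_0)-\Phi\Big(\frac{\nu_C}{\sqrt2\,\|\Xi\|_F}-c_\alpha\Big)\xrightarrow{p}0.$$

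*(ii) On $\mathcal E$, the map $Ch=B_\perp^{0\prime}h_a$ is regular and $\nu_C=(1+o(1))\nu(\theta)$. In particular, $\nu_C=0$ if and only if $a=0$.*

If $\mathcal K$ lies between two fixed positive multiples of $\mathcal H$, the condition on $\Xi$ just says that $q\to\infty$. The theorems hold along every sequence satisfying the assumptions, so they hold uniformly.

The next result shows that no procedure does better, even one that knows the error variance and the distribution of the design.

**Theorem 4.4.** *Suppose Assumptions 4.1, 4.2 and 4.4 hold, and the errors are i.i.d. $N(0,\sigma^2)$ and independent of the design. Fix $x>0$.*

*(i) Let $\theta\in\mathcal A(\kappa/2)$ and $Ch=c'h_a$, where $C_0=c'$ satisfies (4.1). Put $\mathrm{se}^2=C\Omega C^*/n$. There are parameters in $\mathcal A(\kappa)$ at which the functional equals $c'a+(x+o(1))\,\mathrm{se}$ and at which every test of asymptotic level $\alpha$ at $\theta$ has power at most $\Phi(x-c_\alpha)+o(1)$. The one-sided test based on Theorem 4.2 attains this bound.*

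*(ii) Suppose that $d-K\to\infty$ and that $\mathcal A(\kappa/2)$ contains a parameter with $a=0$. Every test of $a=0$ with asymptotic level $\alpha$ satisfies*

$$\limsup\ \inf\Big\{P_\theta(\text{reject}):\ \theta\in\mathcal A(\kappa),\ \nu(\theta)\ge x\sigma^2\sqrt{2(d-K)}\Big\}\le\Phi(x-c_\alpha).$$

*The test based on $Z$ has asymptotic size $\alpha$ and attains this bound.*

**Remark 4.1.** Assumption 4.2(iii) can be replaced by an identification condition. Suppose $K$ is known and every $\tilde\theta\in\mathcal A(2\kappa)$ satisfies $\sum_t\gamma_t'\Sigma_t\gamma_t\ge\kappa^{-1}\sum_t\|\gamma_t\|^2$ with $\gamma_t=\tilde\Theta\tilde g_t-\Theta g_t$. Then Theorems 4.1–4.3 hold if the pilot minimizes over $\mathcal A(\kappa)$, which is a nonconvex problem. Indeed, the proofs apply (iii) only to the pilot's error and to tangent directions, and the latter case follows by letting $\tilde\theta\to\theta$.

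## 5. Revisiting Nested Models

We now take $\kappa=L^3$ and $c_2=4c_0$, so that no unknown constant enters the procedure. Call the characteristics *sub-Gaussian* if $\|x_{it}'v\|_{\psi_2}/\|v\|$ is uniformly bounded.

**Assumption 5.1.** Assumption 4.1 holds. In addition, $1\le K<d$, $B'B=I$ and $B'a=0$. The quantities $K$, $\|a\|$, $\max_t\|f_t\|$ and $1/\lambda_{\min}(F'M_TF/T)$ are bounded.

### 5.1 Example 2.1

**Corollary 5.1.** *Suppose Assumption 5.1 holds and the eigenvalues of $N^{-1}\sum_iE[x_{it}x_{it}']$ are bounded and bounded away from zero. Suppose also that either (a) the characteristics are sub-Gaussian, and $U_{it}=LI_p$; or (b) they are nonrandom, $\|x_{it}\|^2/p$ and $\|x_{it}'\Theta\|$ are bounded, and $U_{it}=2x_{it}'$. Then Theorems 4.1–4.3 apply if $(p+T)L^{c_2}=o(NT)$.*

Case (a) allows $p\gg N$, so that no cross-sectional regression can be run. Case (b) allows arbitrarily persistent exogenous characteristics, with $p$ of order $N$ once $T$ exceeds a power of $\log N$. Both cases allow fixed $T$. For $p\to\infty$, the detection boundary is $\|a\|^2\asymp\sqrt p/(NT)$. Linearity of the exposures is tested by letting $C_0$ select the nonlinear terms in $x_{it}$.

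### 5.2 Examples 2.2 and 2.3

**Corollary 5.2.** *Suppose Assumption 5.1 holds, the characteristics are sub-Gaussian, and $\max_i\|(a_i,B_i)\|_F$ is bounded.*

*(i) In Example 2.2, let $\lambda_{\min}(E[x_{it}x_{it}'])$ be bounded away from zero, and take $U_{it}=L\sqrt N(\mathbf e_i'\otimes I_p)$. Then Theorems 4.1–4.3 apply if $pL^{c_2}=o(T)$ and $L^{c_2}=o(N)$.*

*(ii) In Example 2.3, let $\lambda_{\min}(N^{-1}\sum_i\operatorname{Var}(\tilde x_{it}))$ be bounded away from zero, and take $U_{it}=L\operatorname{diag}(\sqrt N\mathbf e_i',I_{p-1})$. Then they apply if $(N+p+T)L^{c_2}=o(NT)$.*

Up to logarithms, the rate condition in (i) is the one that Chen (2022) needs for consistency. It gives intervals for the pricing error of a single asset and for regular averages over assets. It also gives a test of $B_1=\dots=B_N$, which involves $(N-1)pK$ restrictions. The detection boundary for pricing errors is $N^{-1}\sum_i\|a_i\|^2\asymp\sqrt{p/N}/T$.

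**Remark 5.1.** Independence across time blocks can be replaced by mixing. Suppose $T\ge L^4$ and the series $(z_{it},\varepsilon_{it})_t$ are independent across assets, with geometrically decaying $\beta$-mixing coefficients $\beta(j)$. Keep blocks of $L^3$ periods separated by gaps of $L^2$ periods, which discards a vanishing fraction of the data. By Berbee's (1979) coupling lemma, the retained panel coincides with one that has independent asset-by-block clusters, except with probability at most $n\beta(L^2)\to0$. Theorems 4.2 and 4.3 then apply whenever that panel satisfies the remaining assumptions.

## 6. Concluding Remarks

In conditional factor models, valid and efficient inference requires only logarithmically more data than consistent estimation. Mispricing can be detected well below the level at which it can be estimated, and we have determined the exact minimax power.

Several questions remain. We assume sub-Gaussian errors, known clusters, sufficiently strong factors and no sieve approximation error. Heterogeneous coefficients on macro state variables violate Assumption 4.2(iii). They are covered only through the high-level condition of Remark 4.1, which we have not verified from primitive assumptions. We have not optimized $c_0$ or the number of folds, and we have not studied finite sample performance.

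## Appendix A. Proof of Theorem 4.1

Throughout, $n$ is large and $M$ denotes $(\kappa L)^c$ for an absolute constant $c$ that may change between occurrences. It changes a bounded number of times, and $c_0$ is chosen so that $M\sqrt{r_n}\to0$ each time. There are at most $M$ folds, and each has $1/\pi_{\mathcal I}\le M$.

For $\Gamma=(\gamma_1,\dots,\gamma_T)$, put $(\mathcal X\Gamma)_{it}=z_{it}'\gamma_t$ and $\|\Gamma\|_T=\|\Gamma\|_F/\sqrt T$. Then $J_\theta h=\mathcal X\Gamma_\theta(h)$, where $\Gamma_\theta(h)$ has columns $h_\Theta g_t+Bh_t$. Define

$$\mathcal H_{\mathcal I}=\frac1{n\pi_{\mathcal I}}\sum_{\mathcal I}\nabla_{it}\otimes\nabla_{it},\qquad \mathcal K_{\mathcal I}=\frac1{n\pi_{\mathcal I}}\sum_{G\subset\mathcal I}\mathcal K_G,$$

where $\mathcal K_G=\operatorname{Var}(\sum_G\nabla_{it}\varepsilon_{it})$ for a cluster $G$. Also define

$$\omega_{\mathcal I}(D)=\max_t\|\hat\Sigma_{\mathcal I,t}^{1/2}D\|_F,\quad \chi_{\mathcal I}^2=\Big\|\frac1T\sum_t\hat\Sigma_{\mathcal I,t}\Big\|\le\|\mathcal H_{\mathcal I}\|,\quad \|w\|_{\mathcal I,t}^2=\frac1{N\pi_{\mathcal I}}\sum_{i:(i,t)\in\mathcal I}w_{it}^2.$$

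It follows directly that

$$\|\mathcal B(h,k)\|_{\mathcal I}\le\min\{\chi_{\mathcal I}\|h\|\,|k|,\ \omega_{\mathcal I}(h_B)\|k\|\},\qquad \max_t\|\mathcal B(h,k)\|_{\mathcal I,t}\le\omega_{\mathcal I}(h_B)|k|.\tag{A.1}$$

For a random vector $X$, let $[X]=\sup_{\|c\|=1}(E\langle c,X\rangle^2)^{1/2}$. If a random linear map $A$ is independent of $X$, conditioning on $A$ gives

$$[AX]\le(E\|A\|^2)^{1/2}[X].\tag{A.2}$$

**Proof of Theorem 4.1.** *Step 1: the event $\mathcal E$.* Let $\eta=M\sqrt{r_n}$ be the bound in Lemma A.4. On the event of that lemma, (A.1) gives

$$\|(J^0-J)h\|_{\mathcal I}\le\{\chi_{\mathcal I}\eta+\omega_{\mathcal I}(B^0-B)\}\|h\|.\tag{A.3}$$

Given the assignment, $\mathcal I_3$ is independent of the pilot. By (A.3), Lemma A.3 and Markov's inequality, $\|\hat{\mathcal H}_{\mathcal I_3}-\mathcal H\|\le M\eta$ with probability tending to one.

Let $\mathcal E$ be the event that this bound and the conclusion of Lemma A.4 hold, and that all main and auxiliary folds satisfy

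$$E[\|\mathcal H_{\mathcal I}-\mathcal H\|^L\mid\mathcal F_0]\le(Mr_n)^L,\qquad \|\mathcal K_{\mathcal I}-\mathcal K\|\le Mr_n.$$

Lemma A.3(iii), Markov's inequality and a union bound give $P(\mathcal E)\to1$.

From now on we condition on $\mathcal F_0$ and work on $\mathcal E$. The folds are then independent. Write $X\lesssim x$ if each fixed moment norm of $X$ is at most $Mx$. By Hölder's inequality, such bounds can be multiplied, and we use only finitely many moments. By (A.3) and Lemmas A.2 and A.3,

$$\|\hat{\mathcal V}-\mathcal V\|\le M\eta,\qquad \|\hat{\mathcal H}_{\mathcal I}-\mathcal H\|\lesssim\eta,\qquad \chi_{\mathcal I}\lesssim1,\qquad \omega_{\mathcal I}(D)\lesssim\|D\|_F$$

for fixed $D$. Since $B^{0\prime}\hat\Sigma_{\mathcal I,t}B^0$ is the $t$th diagonal factor block of $\hat{\mathcal H}_{\mathcal I}$, we also have

$$\|\Psi_t^{-1}\|\le2\kappa,\qquad \max_t\|\Psi_t-B^{0\prime}\hat\Sigma_{\mathcal I,t}B^0\|\lesssim\eta.\tag{A.4}$$

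The maps $\Upsilon$ and $\bar{\mathcal P}$ are bounded by $M$ in both norms, because $\mathcal P^0$ leaves the factor components unchanged.

*Step 2: the auxiliary stages.* Fix $u\ge2$, with folds $(\mathcal I,\mathcal I')$. Let $RD$ be the element of $\mathbb H$ whose only nonzero components are $(RD)_t=\Psi_t^{-1}B^{0\prime}\hat\Sigma_{\mathcal I',t}Dg_t^0$. The map $R$ depends only on $\mathcal I'$. By Cauchy–Schwarz,

$$\|R\|\le M\omega_{\mathcal I'}(B^0)\chi_{\mathcal I'}\lesssim1,\qquad |RD|\le M\omega_{\mathcal I'}(B^0)\,\omega_{\mathcal I'}(D).$$

Conditioning on the first fold therefore shows that

$$|RD|\lesssim x\quad\text{whenever $D$ depends only on $\mathcal I$ and }\|D\|_F\lesssim x.\tag{A.5}$$

In (3.4), $\|D\|_F\le M\|\hat{\mathcal H}_{\mathcal I}\|^{1/2}\|w\|_{\mathcal I}$ and $\|(J_{\mathcal I'}^*w)_t\|\le\omega_{\mathcal I'}(B^0)\|w\|_{\mathcal I',t}$. Hence $\|S_uw\|\le V(\|w\|_{\mathcal I}+\|w\|_{\mathcal I'})$ for all $w$, with a single random variable $V\lesssim1$. Together with (A.1) and (A.5), this gives, for fixed $h$ and $k$,

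$$\|Q_u(h,\cdot)\|+\|Q_u(\cdot,h)\|\lesssim|h|,\qquad |Q_u(h,k)|\lesssim|h|\,|k|.$$

Next put $\bar h=\bar{\mathcal P}h\in\mathcal T^0$. Since $\hat{\mathcal V}\hat{\mathcal H}_{\mathcal I_3}\bar h=\bar h$, we find

$$(A_uh)_\Theta=D:=\{\hat{\mathcal V}(\hat{\mathcal H}_{\mathcal I_3}-\hat{\mathcal H}_{\mathcal I})\bar h\}_\Theta,\qquad (A_uh)_t=\Psi_t^{-1}(\Psi_t-B^{0\prime}\hat\Sigma_{\mathcal I',t}B^0)\bar h_t-(RD)_t.$$

So (A.4) and (A.5) give $\|A_u\|\lesssim\eta$ and $|A_uh|\lesssim\eta|h|$.

Finally consider $\xi_u=S_u\varepsilon$. It is the sum of three terms: $D=(\hat{\mathcal V}J^*_{\mathcal I}\varepsilon)_\Theta$, the factor components $\Psi_t^{-1}(J^*_{\mathcal I'}\varepsilon)_t$, and $-RD$. By Lemma A.3(i), the inner product of either of the first two with a fixed unit vector has $\psi_1$ norm at most $M/\sqrt n$. By (A.2), it follows that $[\xi_u]\le M/\sqrt n$.

A coordinate of $h_t$ is a functional of norm $\sqrt T$. Thus the first two terms have $|\cdot|$ norms $\lesssim\sqrt{d/n}$ and $\lesssim\sqrt{T/n}$. By (A.5), $|\xi_u|\lesssim r_n$. Then (3.3) gives $|s_u|\lesssim\eta$.

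*Step 3: the main stage.* Here $A_1=\hat{\mathcal V}(\hat{\mathcal H}_{\mathcal I_3}-\hat{\mathcal H}_{\mathcal I})\bar{\mathcal P}$, so $\|A_1\|\lesssim\eta$. The operator norm bounds for $Q_1$ follow from (A.1) as before.

We may now apply Lemma A.1 with $m=M$, $\bar\sigma=M/\sqrt n$, and $\eta$ enlarged by a factor $M$. Since $\lambda\to0$, eventually $(6\lambda)^L\le1/n$. Therefore

$$[\hat\delta-\delta-S_1\varepsilon]\le M\sqrt{r_n/n}.$$

Let $\zeta$ be the leading term in the theorem. Then

$$\langle c,S_1\varepsilon-\zeta\rangle=\big\langle\mathcal X\{\Gamma_{\theta^0}(\hat{\mathcal V}c)-\Gamma_\theta(\mathcal Vc)\},\varepsilon\big\rangle_{\mathcal I}.$$

The matrix in braces has $\|\cdot\|_T$ norm at most $M\eta\|c\|$. Lemma A.3(i) gives $[S_1\varepsilon-\zeta]\le M\sqrt{r_n/n}$, which proves the bound on $\rho_\ell$. Distinct replicates use distinct folds, so they are conditionally independent. ∎

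### A.1 Technical Lemmas

**Lemma A.1.** *Let $\delta$ be fixed with $|\delta|\le\eta$. Let the triples $(s_u,A_u,Q_u)$ be independent, and put $\xi_u=s_u+A_u\delta+Q_u(\delta,\delta)-\delta$. Suppose that for all fixed $h$ and $k$:*

*(i) for $u\ge1$, the root mean squares of $\|A_u\|$, $\|Q_u(h,\cdot)\|$ and $\|Q_u(\cdot,h)\|$ are at most $m\eta$, $m|h|$ and $m|h|$;*

*(ii) for $u\ge2$, those of $|s_u|$, $|A_uh|$ and $|Q_u(h,k)|$ are at most $\eta$, $m\eta|h|$ and $m|h||k|$, and $[\xi_u]\le\bar\sigma$.*

*If $\lambda=\sqrt{m\eta}\le1/6$, then the estimator defined by (3.5) satisfies*

$$[\hat\delta-\delta-\xi_1]\le8\lambda^2\bar\sigma+\eta(6\lambda)^L.$$

**Proof.** The term $\Delta_{u,v}$ depends only on stages $u,\dots,v$. Let $p_j=\max_{u\ge2}(E|\Delta_{u,u+j}|^2)^{1/2}$. By independence, $p_0\le\eta$ and

$$p_j\le\lambda^2p_{j-1}+m\sum_{i=0}^{j-2}p_ip_{j-2-i}.$$

The Motzkin numbers satisfy $\mathsf M_0=1$ and $\mathsf M_j=\mathsf M_{j-1}+\sum_{i=0}^{j-2}\mathsf M_i\mathsf M_{j-2-i}$. They count paths with three possible steps, so $\mathsf M_j\le3^j$. Induction gives $p_j\le\eta\lambda^j\mathsf M_j\le\eta(3\lambda)^j$.

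Let $D_u=\sum_{v=u}^L\Delta_{u,v}$, with $D_{L+1}=0$, and let $W_u=D_u-\delta$. Summing (3.5) over $v$ gives

$$D_u=s_u+A_uD_{u+1}+\sum_{j=u+1}^LQ_u(\Delta_{u+1,j},D_{j+1}).$$

Substitute $D_{j+1}=\delta+W_{j+1}$ and use $\sum_j\Delta_{u+1,j}=\delta+W_{u+1}$. This yields

$$W_u-\xi_u=A_uW_{u+1}+Q_u(W_{u+1},\delta)+\sum_{j=u+1}^LQ_u(\Delta_{u+1,j},W_{j+1}).$$

Each $W$ on the right is multiplied by a linear map that depends only on earlier stages, and is therefore independent of it. By (A.2),

$$[W_u-\xi_u]\le2\lambda^2[W_{u+1}]+\lambda^2\sum_{j=0}^{L-u-1}(3\lambda)^j[W_{u+2+j}].$$

We claim that $[W_u]\le2\bar\sigma+\eta(6\lambda)^{L+1-u}$ for $2\le u\le L+1$. This holds for $W_{L+1}=-\delta$. If it holds for all indices above $u$, the last display gives

$$[W_u-\xi_u]\le8\lambda^2\bar\sigma+\tfrac19\,\eta(6\lambda)^{L+1-u}.$$

For $u\ge2$ this proves the claim, since $8\lambda^2\le1$. For $u=1$ it proves the lemma. ∎

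**Lemma A.2.** *We have $B'\Sigma_tB\succeq I/\kappa$, $\|\mathcal H\|\le M$ and $\mathcal P/M\preceq\mathcal V\preceq M\mathcal P$, where $M$ is a power of $\kappa$ alone. Suppose $|\tilde\theta-\theta|\le x$ and $\|\tilde{\mathcal H}-\mathcal H\|\le x$, where $\tilde{\mathcal H}$ is self-adjoint and $x\le M\sqrt{r_n}$. Then*

$$\|\Gamma_{\tilde\theta}(h)-\Gamma_\theta(h)\|_T\le x\|h\|,\qquad \|\mathcal H_{\tilde\theta}-\mathcal H\|+\|(\mathcal P_{\tilde\theta}\tilde{\mathcal H}\mathcal P_{\tilde\theta})^+-\mathcal V\|\le Mx.$$

**Proof.** Since $I/\kappa\preceq\Sigma_t\preceq\kappa I$, the form $\langle h,\mathcal Hh\rangle$ is within a factor $\kappa$ of $\|\Gamma_\theta(h)\|_T^2\le M\|h\|^2$. For $h\in\mathcal T$,

$$\|\Gamma_\theta(h)\|_T^2=\frac1T\sum_t\|(I-BB')h_\Theta g_t\|^2+\frac1T\sum_t\|B'h_a+h_t\|^2.$$

Assumption 4.3 implies $T^{-1}\sum_tg_tg_t'\succeq I/M$. So the first sum controls $h_B$ and $(I-BB')h_a$, and hence also $B'h_a=-h_B'a$. The second sum then controls the factor components. This proves the bounds on $\mathcal V$.

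The bound on $\Gamma_{\tilde\theta}$ is immediate, and it implies the bound on $\mathcal H_{\tilde\theta}$. The space $\mathcal T_\theta$ is the kernel of $h\mapsto(B'h_B,B'h_a+h_B'a)$. This map depends linearly on $\Theta$ and has the isometric right inverse $(D,b)\mapsto(Bb,BD,0)$. Hence $\|\mathcal P_{\tilde\theta}-\mathcal P\|\le Mx$. Finally,

$$\mathcal V=(\mathcal P\mathcal H\mathcal P+I-\mathcal P)^{-1}-(I-\mathcal P),$$

and the operator being inverted has eigenvalues at least $1/M$. Perturbing this formula gives the last bound. ∎

We use the following consequence of Theorem A.1 of Chen, Gittens and Tropp (2012), obtained by symmetrization and dilation. For independent random matrices $X_j$ of size at most $n\times n$,

$$\Big(E\Big\|\sum_j(X_j-EX_j)\Big\|^L\Big)^{1/L}\le c\Big\{\sqrt L\,v+L\big(E\max_j\|X_j\|^L\big)^{1/L}\Big\},\tag{A.6}$$

where $c$ is absolute and $v^2=\max\{\|\sum_jEX_jX_j'\|,\|\sum_jEX_j'X_j\|\}$. We also use that the maximum of at most $n^2$ variables with $\psi_1$ norm at most $x$ has $L$th moment norm at most $cLx$.

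**Lemma A.3.** *Let $\mathcal I$ be a fold, or the whole panel with $\pi_{\mathcal I}=1$. For fixed $\Gamma$ and $D$, conditionally on the assignment,*

*(i) $\|\langle\mathcal X\Gamma,\varepsilon\rangle_{\mathcal I}\|_{\psi_1}\le M\|\Gamma\|_T/\sqrt n$, and (ii) $(E\,\omega_{\mathcal I}(D)^L)^{1/L}\le M\|D\|_F$.*

*(iii) Unconditionally, $\|\mathcal H_{\mathcal I}-\mathcal H\|$ and $\|\mathcal K_{\mathcal I}-\mathcal K\|$ have $L$th moment norms at most $Mr_n$.*

**Proof.** (i) The cluster sums are independent and centered, with $\psi_1$ norms at most $Mn^{-1}\sum_G\|U_{it}\gamma_t\|$. By Assumption 4.2(ii), the squares of these norms add up to at most $M\|\Gamma\|_T^2/n$. Apply Bernstein's inequality. In particular, $\|\mathcal K\|\le M$.

(ii) By the triangle inequality, $\|\hat\Sigma_{\mathcal I,t}^{1/2}D\|_F^2$ has $\psi_1$ norm at most $\kappa\|D\|_F^2/\pi_{\mathcal I}$. Take the maximum over $t$.

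(iii) The variable $\|\nabla_{it}\|^2=\|z_{it}\|^2\|g_t\|^2+T\|B'z_{it}\|^2$ has $\psi_1$ norm at most $M(d+T)$. Let

$$X_G=1\{G\subset\mathcal I\}(n\pi_{\mathcal I})^{-1}\sum_G\nabla_{it}\otimes\nabla_{it}.$$

Then $\sum_GEX_G=\mathcal H$, and $\|X_G\|$ has $\psi_1$ norm at most $Mr_n^2$. By Cauchy–Schwarz,

$$\sum_GE\|X_Gh\|^2\le\frac M{n^2}\sum_{i,t}E\big[\|\nabla_{it}\|^2(Jh)_{it}^2\big]\le Mr_n^2\|h\|^2.$$

Since $\dim\mathbb H\le n$, (A.6) applies. The argument for $\mathcal K_{\mathcal I}$ is the same, using $\|\mathcal K_G\|\le M(d+T)$ and $\sum_G\mathcal K_G=n\mathcal K$. These operator norms are unaffected by rotating $(B,F)$. ∎

**Lemma A.4.** *With probability tending to one, $\hat K=K$ and $\max\{|\theta^0-\theta|,|\delta|\}\le M\sqrt{r_n}$.*

**Proof.** We adapt the argument of Negahban and Wainwright (2012) and Klopp (2014). Let $\mathcal I=\mathcal I_1$. The matrix $\Pi=a1_T'+BF'$ belongs to $\mathcal S$, so $\hat\Gamma=\hat\Pi-\Pi$ belongs to $2\mathcal S$. The definition of $\hat\Pi$ gives $\|\mathcal X\hat\Gamma\|_{\mathcal I}^2\le2\langle\mathcal X\hat\Gamma,\varepsilon\rangle_{\mathcal I}$.

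Split the cells into at most $\kappa$ classes, each containing at most one cell from each cluster. Let $w_{it}$ be either $\varepsilon_{it}$ or independent random signs. Within a class, the matrices

$$X_{it}=1\{(i,t)\in\mathcal I\}(n\pi_{\mathcal I})^{-1}w_{it}z_{it}\mathbf e_t'$$

are independent and centered. They satisfy $Tv^2\le Mr_n^2$, and $\|X_{it}\|$ has $\psi_1$ norm at most $M\sqrt d/n$. By (A.6), $\sqrt T\,E\|\sum X_{it}\|\le Mr_n$. By duality of the nuclear and operator norms,

$$E\sup_{\Gamma\in2\mathcal S}\Big|\sum\operatorname{tr}(X_{it}'\Gamma)\Big|\le Mr_n.\tag{A.7}$$

Let $\varphi(x)=\min\{x^2,64\kappa^4L\}$, which is $M$-Lipschitz. For $\Gamma\in2\mathcal S$ we have $\|z_{it}'\gamma_t\|_{\psi_2}\le4\kappa^2$, so $E\varphi(z_{it}'\gamma_t)\ge E(z_{it}'\gamma_t)^2-Mn^{-4}$. Apply symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) within each class. With (A.7), this gives

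$$E\sup_{\Gamma\in2\mathcal S}\Big|\frac1{n\pi_{\mathcal I}}\sum_{\mathcal I}\varphi(z_{it}'\gamma_t)-\frac1n\sum_{i,t}E\varphi(z_{it}'\gamma_t)\Big|\le Mr_n.$$

Using $\varphi(x)\le x^2$, Assumption 4.2(iii), and (A.7) for the noise, we obtain $E\|\hat\Gamma\|_T^2\le Mr_n$. Hence $\|\hat\Gamma\|_T\le M\sqrt{r_n}$ with probability tending to one.

The matrix $\Pi M_T/\sqrt T$ has rank $K$, column space spanned by $B$, and nonzero singular values at least $1/\kappa$. Weyl's inequality gives $\hat K=K$. Wedin's theorem and our choice of rotation give $\|B^0-B\|_F\le M\sqrt{r_n}$. Since $a=(I-BB')\Pi1_T/T$, the same bound holds for $\|a^0-a\|$.

Now let $\mathcal I=\mathcal I_2$, which is independent of $\Theta^0$ given the assignment. By Lemma A.3, with probability tending to one,

$$\omega_{\mathcal I}(\Theta^0-\Theta)\le M\sqrt{r_n},\qquad B'\hat\Sigma_{\mathcal I,t}B\succeq I/(2\kappa)\ \text{ for all }t,$$

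and therefore $B^{0\prime}\hat\Sigma_{\mathcal I,t}B^0\succeq I/(4\kappa)$. We have

$$f_t^0-f_t=(B^{0\prime}\hat\Sigma_{\mathcal I,t}B^0)^{-1}B^{0\prime}\Big\{\hat\Sigma_{\mathcal I,t}(\Theta-\Theta^0)g_t+\frac1{N\pi_{\mathcal I}}\sum_{i:(i,t)\in\mathcal I}z_{it}\varepsilon_{it}\Big\}.$$

The first term is at most $M\sqrt{r_n}$. By Lemma A.3(i), the second is at most $M/\sqrt N\le Mr_n$ for all $t$, with probability tending to one. Finally, $\|H-I\|\le M\sqrt{r_n}$ gives the bound on $\delta$. ∎

## Appendix B. Proofs of Theorems 4.2 and 4.3

We condition on $\mathcal F_0$ and work on $\mathcal E$. Assumption 4.1(iii) and Lemma A.3 give $\mathcal V/\kappa\preceq\Omega\preceq M\mathcal V$. If $C$ is regular and normalized by $C\mathcal VC^*=I$ or by $C\Omega C^*=I$, then $\|C\|\le M$ by Lemma A.2.

**Proof of Theorem 4.2.** Normalize $C\Omega C^*=I$. By Lemma B.1, $\sqrt{n\pi}\,C(\hat\theta_\ell-\theta^\dagger)=X_\ell+e_\ell$, where the $X_\ell$ are independent and centered, with covariance $I+o(1)$ and bounded fourth moments. Lyapunov's theorem gives $L^{-1/2}\sum X_\ell\to N(0,I)$, and Chebyshev's inequality gives $L^{-1}\sum X_\ell X_\ell'\to I$ in probability. Moreover, $E\sum\|e_\ell\|\le M\sqrt{r_n}\to0$. Both claims follow because $L\pi\to1$. ∎

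**Proof of Theorem 4.3.** (i) Normalize $C\mathcal VC^*=I$, which changes neither $Z$, nor $\nu_C$, nor the eigenvalues of $\Xi$. Then $\|C\hat{\mathcal V}C^*-I\|\le M\sqrt{r_n}$. Apply Lemma B.1 to $\tilde C=(C\hat{\mathcal V}C^*)^{-1/2}C$. Since $\tilde C\Omega\tilde C^*$ lies between $(1-o(1))\Xi$ and $(1+o(1))\Xi$, we may use $\Xi$ to denote it. We obtain

$$\sqrt{n\pi}\,Y_\ell=m+X_\ell+e_\ell,\qquad \|m\|^2=(1+o(1))\nu_C/L.$$

Put $s=\|\Xi\|_F\ge\sqrt q/(2\kappa)$, $b_n=s\binom L2^{1/2}$ and $x=\nu_C/(\sqrt2s)$.

*The centered terms.* Let $V_\ell=X_1+\dots+X_\ell$. Lemma B.1 gives $E(v'V_\ell)^4\le16\ell^2(v'\Xi v)^2$. Minkowski's inequality in an eigenbasis of $\Xi$ then gives

$$E(X_\ell'\Xi X_\ell)^2\le4s^4,\qquad E(V_\ell'\Xi V_\ell)^2\le16\ell^2s^4.$$

The martingale differences $X_\ell'V_{\ell-1}$ therefore have fourth moments adding up to $O(L^3s^4)=o(b_n^4)$. Their conditional variances are $(1+o(1))V_{\ell-1}'\Xi V_{\ell-1}$. Furthermore,

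$$E[V_\ell'\Xi V_\ell]=(1+o(1))\ell s^2,\qquad \operatorname{Var}(V_\ell'\Xi V_\ell)=O(Ls^4+L^2\operatorname{tr}\Xi^4)=o(L^2s^4),$$

because $\operatorname{tr}\Xi^4\le\|\Xi\|^2s^2$. So the conditional variances add up to $(1+o_p(1))b_n^2$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives

$$N_n:=b_n^{-1}\sum_{\ell<\ell'}X_\ell'X_{\ell'}\xrightarrow{d}N(0,1).$$

Also $E(X_\ell'X_{\ell'})^2=(1+o(1))s^2$ and $E(X_\ell'X_{\ell'})^4\le16s^4$. Only $O(L^3)$ pairs of terms share an index, so $\sum_{\ell<\ell'}(X_\ell'X_{\ell'})^2=(1+o_p(1))b_n^2$.

*The other terms.* For independent $q$-vectors $X$ and $\tilde X$, we have $E(X'\tilde X)^2\le q[X]^2[\tilde X]^2$. Thus each product involving an $e_\ell$ has root mean square at most $M\sqrt{r_n}(\sqrt q+\|m\|)$. The absolute values of these products add up to $o_p(s(1+\sqrt x))$.

The variables $m'X_\ell$ are independent and centered, with variances at most $2\|m\|^2\|\Xi\|=o(xs^2/L)$. Finally, $\binom L2\|m\|^2=(1+o(1))xb_n$. Applying the triangle inequality to the denominator, we conclude that

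$$Z=\frac{N_n+(1+o(1))x+o_p(1+\sqrt x)}{1+o_p(1+\sqrt x)+O(x/L)}.$$

Along subsequences on which $x$ is bounded, $Z-x\to N(0,1)$. Along those on which $x\to\infty$, $Z\to\infty$ in probability. This proves (i).

(ii) Since $\|B_\perp^{0\prime}B\|\le M\sqrt{r_n}$, condition (4.1) holds. Choose an orthonormal complement $B_\perp$ of $B$ with $\|B_\perp-B^0_\perp\|\le M\sqrt{r_n}$, and let $\bar Ch=B_\perp'h_a$. Lemma A.2 and $\|B_\perp'a\|=\|a\|$ give

$$\nu_C=(1+o(1))\,n\|(\bar C\mathcal V\bar C^*)^{-1/2}B_\perp'a\|^2.$$

The squared norm equals the minimum of $\langle h,\mathcal Hh\rangle$ over $h\in\mathcal T$ with $\bar Ch=B_\perp'a$. Any $h$ can be moved into $\mathcal T$ by adding an element $(Bb,BD,(-b-Df_t)_t)$, which both $J$ and $\bar C$ annihilate. So the constraint $h\in\mathcal T$ can be dropped, and (4.2) gives

$$\nu(\theta)=n\|(\bar C\mathcal V\bar C^*)^{-1/2}B_\perp'a\|^2.\tag{B.1}$$

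This proves (ii). With Lemma A.2, it also proves the comparison of $\nu(\theta)$ with $n\|a\|^2$. ∎

### B.1 Technical Lemmas

**Lemma B.1.** *Let $\|C\|\le M$ and $\Xi=C\Omega C^*\succeq I/M$. Then $\sqrt{n\pi}\,C(\hat\theta_\ell-\theta^\dagger)=X_\ell+e_\ell$, where the pairs $(X_\ell,e_\ell)$ are independent, $EX_\ell=0$ and $[e_\ell]\le M\sqrt{r_n}$. Uniformly in $v$ and $\ell$,*

$$E(v'X_\ell)^2=(1+o(1))v'\Xi v,\qquad E(v'X_\ell)^4\le4(v'\Xi v)^2.$$

**Proof.** Take $X_\ell$ and $e_\ell$ from the two terms in Theorem 4.1, and let $\mathcal I=\mathcal I^{(\ell)}$. The covariance of $X_\ell$ is $C\mathcal V\mathcal K_{\mathcal I}\mathcal VC^*$, which is within $Mr_n$ of $\Xi$.

Put $h=\mathcal VC^*v$ and $\tau_{it}=\|U_{it}(h_\Theta g_t+Bh_t)\|$. Then $\tau_{it}^2\le M(d+T)\|v\|^2$ and $\sum\tau_{it}^2\le Mn\|v\|^2$. The variable $v'X_\ell=(n\pi)^{-1/2}\sum_{\mathcal I}(Jh)_{it}\varepsilon_{it}$ is a sum of independent centered cluster terms. Their fourth moments add up to at most $Mn^{-2}\sum\tau_{it}^4\le Mr_n^2\|v\|^4$. Hence

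$$E(v'X_\ell)^4\le3\{E(v'X_\ell)^2\}^2+Mr_n^2\|v\|^4,$$

and the result follows. ∎

## Appendix C. Proof of Theorem 4.4

Here $\Omega=\sigma^2\mathcal V$. In (i), use the given $\theta$ and $C$. In (ii), take $\theta\in\mathcal A(\kappa/2)$ with $a=0$, and let $Ch=B_\perp'h_a$. For $v\in\mathbf R^q$ with $\|v\|^2=O(\sqrt q)$, define

$$h=h(v)=\sigma n^{-1/2}\mathcal VC^*(C\mathcal VC^*)^{-1/2}v\in\mathcal T.$$

Then $n\langle h,\mathcal Hh\rangle=\sigma^2\|v\|^2$ and $\|h\|\le M\|v\|/\sqrt n$. The vector $\mathcal P\mathcal Hh$ lies in the range of $\mathcal PC^*$, so its factor components vanish. That is, $B'\Sigma_t(h_\Theta g_t+Bh_t)=0$ for every $t$. It follows that $|h|\le M\|v\|/\sqrt n$.

*Step 1: reduction to a Gaussian shift.* The Kullback–Leibler divergence between the laws with means $\mu(\theta+h)$ and $\mu(\theta)+Jh$ is

$$\frac1{2\sigma^2}\sum_{i,t}E\,\mathcal B(h,h)_{it}^2\le\frac{M\|v\|^4}n=O(Mr_n^2)\to0.$$

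We may therefore use the second family. Given the design, it is a Gaussian shift in $v$ with sufficient statistic distributed as $N(\Lambda v,\Lambda)$, where $v'\Lambda v=\sigma^{-2}\sum(Jh)_{it}^2$. By Lemma A.3(iii), $\Lambda\preceq\lambda_n^2I$ with probability tending to one, for some constants $\lambda_n\to1$.

On that event, the statistic can be simulated from $Y\sim N(\lambda_nv,I_q)$ by adding independent $N(0,\Lambda-\Lambda^2/\lambda_n^2)$ noise to $\Lambda Y/\lambda_n$. So every test is matched, up to $o(1)$, by a randomized test based on $Y$.

For $q=1$ and $v=x$, the Neyman–Pearson lemma bounds its power by $\Phi(x-c_\alpha)+o(1)$. For $q\to\infty$, we follow the classical argument (Ingster and Suslina, 2003) and draw $v$ uniformly from the sphere $\|v\|^2=\tilde x\sqrt{2q}$, where $\tilde x>x$. The mixture likelihood ratio increases with $\|Y\|$. The average power is thus at most that of the chi-square test, which is $\Phi(\tilde x-c_\alpha)+o(1)$.

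*Step 2: the alternatives are admissible.* Since $h\in\mathcal T$,

$$(B+h_B)'(B+h_B)=I+h_B'h_B,\qquad (B+h_B)'(a+h_a)=h_B'h_a.$$

Renormalizing gives a parameter $\theta_v$ with the same mean as $\theta+h$ and with $|\theta_v-\theta-h|\le M|h|^2$. Its coefficient matrix is $\Theta+h_\Theta$ multiplied on the right by $I+O(M|h|^2)$. Hence $\theta_v\in\mathcal A(\kappa)$ whenever $\max_{i,t}\|U_{it}h_\Theta\|_F\le1$.

In (i), this maximum is at most $M\sqrt{d/n}\to0$. In (ii), the linear map $v\mapsto U_{it}h_\Theta(v)$ has Hilbert–Schmidt norm at most $Mr_n$. For $v$ uniform on the sphere, $\|U_{it}h_\Theta\|_F^2$ therefore has $\psi_1$ norm at most $Mr_n^2\|v\|^2/q$. So the condition holds with prior probability tending to one.

*Step 3: conclusion.* In (i), the functional at $\theta_v$ equals

$$c'a+Ch+O(M\|c\|/n)=c'a+(x+o(1))\,\mathrm{se}.$$

By Lemma A.2, the standard error at $\theta_v$ is $(1+o(1))\,\mathrm{se}$. Theorem 4.2 then shows that the bound is attained.

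In (ii), the pricing error at $\theta_v$ is $h_a+O(M|h|^2)$, and $\|Ch\|\ge|h|/M$. By (B.1) and Lemma A.2,

$$\nu(\theta_v)=(1+o(1))\sigma^2\|v\|^2\ge x\sigma^2\sqrt{2q}.$$

The minimal power is therefore at most $\Phi(\tilde x-c_\alpha)+o(1)$, and we let $\tilde x\downarrow x$. Theorem 4.3 with $\Xi=\sigma^2I_q$ gives the size of our test and shows that it attains the bound. ∎

## Appendix D. Proofs of Corollaries 5.1 and 5.2

With the stated matrices $U_{it}$, Assumption 4.2(i) holds for large $n$. In each case, $\|U_{it}\|_F^2=O(L^2d)$, $\|N^{-1}\sum_iU_{it}'U_{it}\|=O(L^2)$ and $\|U_{it}\Theta\|_F=O(L)$. Assumptions 4.2(ii) and 4.3 follow.

Assumption 4.2(iii) is assumed directly in Example 2.1. In Example 2.2, $\Sigma_t$ is block diagonal with blocks $E[x_{it}x_{it}']$. In Example 2.3, for $v=(v_1',v_2')'$,

$$v'\Sigma_tv=\frac1N\sum_i\Big\{\big(\sqrt Nv_{1i}+E\tilde x_{it}'v_2\big)^2+\operatorname{Var}(\tilde x_{it}'v_2)\Big\}.$$

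The variances control $\|v_2\|^2$. The squares then control $\|v_1\|^2$, because $|E\tilde x_{it}'v_2|=O(\|v_2\|)$. Substituting $d$ and $\kappa L=L^4$ into Assumption 4.4 gives the stated rate conditions. ∎
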